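\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dD}{\delta_{\rm D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Non-axisymmetric oscillations of rapidly rotating self-bound relativistic stars in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve analytically the eigenmode problem for the $l=m$ f-modes of uniformly rotating self-bound stars, such as uniform-density and quark stars, to first order in the compactness. The solution holds for every $m$ and involves no expansion in the rotation rate. We obtain the frequency at first post-Newtonian order, and the growth or damping rate due to gravitational radiation through relative order $c^{-3}$. We then prove that, at this order, the critical $T/W$ of the instability driven by gravitational radiation decreases with compactness for every $m\ge2$ and every self-bound equation of state. For the bar mode it is $0.1375-0.173\,M/R$, whatever the equation of state.
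\end{abstract}

\maketitle

\section{Introduction}

Rapid rotation and relativistic gravity each complicate the oscillations of a star. The first spoils separation in spherical harmonics, and the second couples the fluid to a field that radiates. Both matter for the Chandrasekhar--Friedman--Schutz (CFS) instability \cite{CFS}, which sets in at the neutral point where a counter-rotating mode has zero inertial frequency.

The relativistic f-modes of rapidly rotating stars are known from numerical work. Cutler and Lindblom \cite{CL} computed their post-Newtonian (PN) frequencies, and Stergioulas and Friedman \cite{SF} found neutral points in general relativity (GR). Yoshida \cite{Yoshida} obtained entire sequences for $m=2,3,4$ in the conformal flatness approximation (CFA), which agrees with GR at first PN (1PN) order and contains no radiation. Time evolutions in full GR \cite{Zink,KK} now give frequencies up to $m=6$ \cite{Kruger}. Growth times in full GR were recently computed for $m=2$ \cite{GS} and for $m\le4$ \cite{Thakur}. In the models studied, relativity moves the neutral points to lower $T/W$, the ratio of rotational to gravitational energy.

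Analytic results are more limited. The modes of Newtonian Maclaurin spheroids and their growth rates are known for all $m$ \cite{Bryan,Comins}. PN equilibria are known for Maclaurin spheroids \cite{PNMac} and Dedekind ellipsoids \cite{Dedekind}. The $m=2$ Jacobi point, which governs the viscous instability, has been studied at 1PN order \cite{SZ} and numerically in strong gravity \cite{GG}. To our knowledge there is no closed form for the relativistic f-modes of a rapidly rotating star, and no proof that relativity favors their CFS instability.

In this paper we give both, for all $m$ and for every self-bound equation of state (EOS), that is, one with nonzero density and sound speed at zero pressure. The frequency is given by Eq.~(\ref{disp}), the growth rate by Eq.~(\ref{rate}), and the theorem on neutral points by Eq.~(\ref{thm}). Following Ref.~\cite{CL}, we obtain the frequency shift by projecting on the Newtonian mode. The PN expansion is used in its usual sense, as an order-by-order solution of the Einstein--Euler equations at fixed $m$.

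\section{Formulation}

We consider a barotropic fluid with density $\rho_0$ and sound speed $c_s$ at zero pressure, and put $k=c^2/c_s^2\ge0$. Uniform density has $k=0$ and the simplest bag model of quark matter has $k=3$. Perturbations obey the same EOS as the equilibrium. At small compactness the star tends to a Maclaurin spheroid with semi-axes $a,a,ab$ and eccentricity $e=(1-b^2)^{1/2}$. Our units of length, time and density are $a$, $(\pi G\rho_0)^{-1/2}$ and $\rho_0$. Then $c^{-2}$ becomes
\begin{equation}
\eps=\pi G\rho_0a^2/c^2,\qquad C=\tfrac43b^{2/3}\eps+O(\eps^2),
\end{equation}
where $C=GM/Rc^2$ is the compactness of the non-rotating star of equal rest mass. We write the specific enthalpy as $h=\exp(\eps H)$, normalized so that $H=0$ at the surface. The rest mass density is then $\rho=1+\eps kH$.

The 1PN field equations in harmonic gauge are \cite{BD}
\begin{gather}
ds^2=-\eps^{-1}\exp(-2\eps V)dt^2-8\eps\,\bm V\!\cdot d\bm x\,dt+\exp(2\eps V)d\bm x^2,\nonumber\\
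(\nabla^2-\eps\partial_t^2)V=-4\Sigma,\qquad \nabla^2\bm V=-4\chi\bm v,\qquad
\Sigma=\chi\{1+\eps[2V+2v^2+(3+k)H]\},\label{field}
\end{gather}
where $\bm v$ is the coordinate velocity and $\chi$ is the characteristic function of the star. They follow from the fluid action together with the Lagrangian density $\frac18[-(\nabla V)^2+\eps(\partial_tV)^2+4\eps\,\partial_iV_j\partial_iV_j]$. The conserved density and the momentum $\pi_i=hu_i$ are
\begin{equation}
D=1+\eps(3V+\tfrac12v^2+kH),\qquad \bm\pi=\bm v+\eps[(H+3V+\tfrac12v^2)\bm v-4\bm V].
\end{equation}

\emph{Potentials.} In cylindrical coordinates let $\zeta=\varpi\exp(i\varphi)$, $X=\varpi^2$, $Y=z^2/b^2$ and $\tau_0=1-X-Y$. Define
\begin{equation}
p=\frac1{1+u},\quad q=\frac{b^2}{b^2+u},\quad \tau=1-pX-qY,\quad
\av{g}=b\int_0^\infty\frac{g\,du}{(1+u)\sqrt{b^2+u}}.
\end{equation}
Our results are expressed through $A_j=\av{p^j}$, $r_j=\av{p^j(1-q)}$ and $w_j=r_j-r_{j+1}$, which are all positive. We have $p-q=e^2p(1-q)$, and integration by parts gives
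\begin{gather}
A_0=\frac{2b}{e}\arcsin e,\qquad 2e^2(j+1)A_{j+1}=(2j+1)A_j-2b^2,\qquad r_j=2(j+1)A_{j+1}-2jA_j,\nonumber\\
(2l+1)\av{p^jq^{l+1}}=(2j+2l+1)\av{p^jq^l}-2(j+1)\av{p^{j+1}q^l}.\label{rec}
\end{gather}
Thus every integral below is an elementary function of $e$.

Let $\G[\Sigma]$ be the decaying solution of $\nabla^2\G=-4\Sigma$. Direct differentiation shows that
\[
\frac{p^{j+1}}{\sqrt{b^2+u}}\nabla^2[\zeta^jg(\tau)]=4\zeta^j\partial_u\Big[\frac{p^{j+1}g'(\tau)}{\sqrt{b^2+u}}\Big].
\]
Take $g=0$ for negative argument and integrate over $u$ with weights $1$ and $u$. This gives Ferrers' formula \cite{EFE} and, for $j\ge1$, its iterate:
\begin{equation}
\G[\zeta^jg'(\tau_0)]=\zeta^j\av{p^jg(\tau)},\qquad
\G[\zeta^j\av{p^jg'(\tau)}]=\zeta^j\av{up^jg(\tau)}.\label{ferrers}
\end{equation}
In particular, with $\dD$ the Dirac function, inside the spheroid
\[
\G[\zeta^j\dD(\tau_0)]=A_j\zeta^j,\qquad \G[\zeta^j\chi]=\zeta^jG_j,\qquad G_j=A_j-A_{j+1}X-(A_j-r_j)Y.
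\]
Further potentials follow by differentiating with respect to the semi-axes. At fixed $z$, the operator $\partial/\partial\ln b^2$ multiplies the measure in $\av{\cdot}$ by $(1-q)/2$ and sends $(q,Y,\tau,\tau_0)$ to $(q(1-q),-Y,q^2Y,Y)$. For $\Pi=Y^2-\frac67Y+\frac3{35}\propto P_4(z/b)$ we find in the interior
\begin{gather}
\G[\Pi\dD(\tau_0)]=\av{\Theta},\qquad \G[\zeta^m\Pi\dD'(\tau_0)]=\zeta^m\av{p^m\partial_\tau\Theta},\label{theta}\\
\Theta=\tfrac38(1-q)^2\tau^2+3(1-q)q^2Y\tau+q^4Y^2-\tfrac37(1-q)\tau-\tfrac67q^2Y+\tfrac3{35}.\nonumber
\end{gather}
Differentiation in the equatorial axis gives $\G[X\chi]=\av{\frac12(1-p)\tau^2+p^2X\tau}$. The layer $\Pi\dD(\tau_0)$ is a spheroidal harmonic, so on the surface $\av{\Theta}=\Lambda\Pi$, where
\[
\Lambda=\av{\tfrac38(1-q)^2(p-q)^2+3(1-q)q^2(p-q)+q^4}.
\]

\emph{Equilibrium.} At Newtonian order $V=U\equiv G_0$, $\bm V=G_1\bm v$, $H=H_c\tau_0$ and $\Omega^2=f$, with
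\[
f=6A_1-2A_0=2e^2r_1,\qquad H_c=A_1-f/2,\qquad U=H+2A_1-fX/2.
\]
As in Ref.~\cite{PNMac}, the 1PN surface is a quartic deformation of the spheroid. We write it as $\tau_0+\eps s\Pi=0$, and put $\Omega^2=f+\eps f_1$. The first integral $h/u^t=\gamma=1-2\eps A_1$ reads
$H=V+v^2/2+\eps(2Vv^2+v^4/4-4\bm v\cdot\bm V)+\text{const}$.
Up to a constant, the $O(\eps)$ part of $H$ is therefore $H_*+s\av\Theta+f_1X/2$, where
\begin{equation}
H_*=4A_1U+\tfrac12(5+k)H_c\av{\tau^2}+\Omega^2\av{\tfrac12(1-p)\tau^2+p^2X\tau}+\Omega^2X(2U+\tfrac14\Omega^2X-4G_1).
\end{equation}
On $X+Y=1$, Eq.~(\ref{rec}) gives $H_*=\text{const}+c_1Y+c_2Y^2$ with
\begin{align*}
c_1&=(5+k)H_ce^2w_1+\Omega^2(20A_1-45A_2+15A_3+2\Omega^2),\\
c_2&=e^2[\tfrac16(5+k)H_c(7r_2-3r_1)+\Omega^2(6r_2-\tfrac52r_3-2r_1)].
\end{align*}
The enthalpy vanishes on the deformed surface if its $O(\eps)$ part equals $sH_c\Pi$ there. Hence
\begin{equation}
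s=\frac{c_2}{H_c-\Lambda},\qquad f_1=2c_1+\tfrac{12}7c_2=\tfrac47\Omega^2(21A_1-30A_2+\tfrac32\Omega^2+kH_c).\label{equil}
\end{equation}
We take $e<0.98523$, the first axisymmetric bifurcation point, below which $H_c>\Lambda$ \cite{PNMac}. The equilibrium momentum is $\bm\pi=\gamma(1+\eps\kappa)\bm v$ with $\kappa=4U+v^2-4G_1$.

\emph{Perturbation equations.} A mode varies as $\exp(im\varphi-i\omega t)$ in the inertial frame. We abbreviate
\begin{equation}
n=m-1,\quad \mu=\frac1{2m+3},\quad B=A_1-A_m,\quad \sigma=\omega-m\Omega,\quad \nu=\sigma+\Omega,\quad K=\sigma^2+2\Omega\sigma.
\end{equation}
In corotating coordinates $\delta\bm v=-i\sigma\bm\xi$, where $\bm\xi$ is the displacement. The Euler equation $u^b(\partial_b\pi_a-\partial_a\pi_b)=0$ linearizes to
$\partial_t\delta\bm\pi+(\nabla\times\bm\pi)\times\delta\bm v+\nabla[\delta(h/u^t)+\bm\pi\cdot\delta\bm v]=0$.
We divide it by $\gamma$ and add rest mass conservation:
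\begin{gather}
-\sigma^2\bm\xi-2i\sigma\Omega\,\bm e_z\times\bm\xi+\nabla\Psi
=i\eps\sigma\big[(4U+v^2)\delta\bm v+(\delta H+3\delta V+\bm v\cdot\delta\bm v)\bm v-4\delta\bm V+(\nabla\times\kappa\bm v)\times\bm\xi\big],\label{euler}\\
\Psi=\delta H-\delta V-\eps(2v^2\delta V-4\bm v\cdot\delta\bm V),\nonumber\\
\nabla\cdot\bm\xi=-\eps[3\delta V+\bm v\cdot\delta\bm v+k\delta H+\bm\xi\cdot\nabla(3U+\tfrac12v^2+kH)].\label{cont}
\end{gather}
At the surface $\delta H+\bm\xi\cdot\nabla H=0$. Equation~(\ref{field}) gives $\delta V=\G[\delta\Sigma]+\frac14\eps\omega^2\G[\delta V]$ and $\delta\bm V=\G[\delta\bm J]$, with $\bm J=\chi\bm v$.

Let $\bm e_\pm=\bm e_x\pm i\bm e_y$. The Newtonian $l=m$ f-mode \cite{Bryan} is
\begin{equation}
\bm\xi_0=\zeta^{m-1}\bm e_+=\nabla\zeta^m/m,\quad \delta H=2H_c\zeta^m,\quad \delta V=2A_m\zeta^m,\quad K=2m(H_c-A_m).\label{newt}
\end{equation}
It may be inserted in every term that carries a factor $\eps$. Then $\bm v\cdot\delta\bm v=\sigma\Omega\zeta^m$, and the bracket in Eq.~(\ref{cont}) equals $d_m\zeta^m$ with $d_m=\Omega\nu-6B$. The perturbed current, including its surface part, is
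$\delta\bm J=-i\omega\bm e_+\zeta^{m-1}\chi+i\Omega(\bm e_+\partial_\zeta-\bm e_-\partial_{\bar\zeta})(\zeta^m\chi)$.
Equation~(\ref{ferrers}) therefore gives, inside the star,
\begin{gather}
\delta\bm V=-i\bm e_+\zeta^{m-1}(\omega G_{m-1}-m\Omega G_m+\Omega A_{m+1}X)+i\bm e_-\Omega A_{m+1}\zeta^{m+1},\nonumber\\
\G[\delta V]=2\zeta^m(G_{m-1}-G_m).
\end{gather}

Only two kinds of integral are needed. Put $N=\int X^m\dD(\tau_0)d^3x$. For $g$ linear in $X$ and $Y$,
\[
\int X^mg\,\dD(\tau_0)d^3x=N[g]_s,\qquad \int X^{m-1}g\,\chi\,d^3x=\frac Nm[g]_v,
\]
where $[g]_s=g(1-\mu,\mu)$ and $[g]_v=g(1-3\mu,\mu)$. In particular $\int X^m\chi\,d^3x=2\mu N$, and
\begin{gather}
[U]_s=2A_1-(m+1)\mu\Omega^2,\qquad [G_m]_s=2\mu A_m,\qquad [G_{m-1}]_s=2\mu(2A_{m-1}-A_m),\nonumber\\
[G_j]_v=[G_j]_s+2\mu A_{j+1},\qquad [4U+v^2]_v=2\mu(m+2)(8A_1-\Omega^2),\label{avs}\\
[\partial_X(X\kappa)]_v=4\mu(8A_1-\Omega^2+4nA_2).\nonumber
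\end{gather}

\emph{Frequency.} We normalize the 1PN mode by $\oint\bar\zeta^m\xi_\perp dS=2N$, where $\xi_\perp$ is the outward normal component and a bar denotes complex conjugation. By Eq.~(\ref{cont}),
\begin{equation}
\int\bar{\bm\xi}_0\cdot\bm\xi\,d^3x=\frac{2N}m(1+\eps\mu d_m).\label{overlap}
\end{equation}
Multiply Eq.~(\ref{euler}) by $\bar{\bm\xi}_0$ and integrate over the deformed star. The left side becomes $-K\int\bar{\bm\xi}_0\cdot\bm\xi\,d^3x+\oint\Psi\bar\xi_{0\perp}dS$. The surface condition and the symmetry of $\G$ give
\[
\oint\delta H\,\bar\xi_{0\perp}dS=-\oint\xi_\perp\,\bar{\bm\xi}_0\cdot\nabla H\,dS,\qquad
\oint\G[\delta\Sigma]\,\bar\xi_{0\perp}dS=\int\delta\Sigma\,\bar\Phi\,d^3x .
\]
Here $\Phi=\G[2\zeta^m\dD(\tau_0+\eps s\Pi)]$, whose interior value is $2\zeta^m(A_m+\eps s\av{p^m\partial_\tau\Theta})$. The terms without an explicit $\eps$ thus combine into
\[
\oint\xi_\perp\big[-K\bar\zeta^m/m-\bar{\bm\xi}_0\cdot\nabla H-\bar\Phi\big]dS.
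\]
By Eq.~(\ref{newt}) this bracket is $O(\eps)$ at every point, so $\xi_\perp$ may be replaced by $\xi_{0\perp}$. The unknown correction to the eigenfunction has dropped out. Dividing by $2N$ and using $2H_c-\eps f_1=2A_1-\Omega^2$, we find
\[
K/m=2B-\Omega^2+\eps\Big(sS_m+\mu\sum_{i=1}^7t_i\Big),\qquad S_m=2\av{(p-p^m)[\partial_\tau\Theta]_s}.
\]

The term $\mu t_1$ is the value $[\cdot]_s$ of
\[
-2\partial_XH_*=8A_1^2+(10+2k)H_cG_1+\Omega^2[10G_1-4G_2-4U+(4A_1-8A_2+2A_3-\Omega^2)X].
\]
The term $t_2$ comes from Eq.~(\ref{overlap}), $t_3$ from $2v^2\delta V$ and the 1PN part of $\delta\Sigma$, $t_4$ from $\G[\delta V]$, and $t_5$ from $4\int\delta\bar{\bm J}\cdot\delta\bm V d^3x$. Finally, $t_6$ comes from the first two terms on the right of Eq.~(\ref{euler}), and $t_7$ from its last term. With Eq.~(\ref{avs}),
\begin{align*}
t_1&=(36m+24)A_1^2-20nA_1A_2+4kH_c(mA_1-nA_2)\\
&\quad+\Omega^2[(2m-16)A_1-(34m-2)A_2+12nA_3+2(m+1)\Omega^2],\\
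t_2&=-(2B-\Omega^2)d_m,\\
t_3&=-4A_m[(4m+6)A_1+3(m+1)\Omega^2+2A_m+2\sigma\Omega+(3+k)H_c],\\
t_4&=-2\omega^2(A_{m-1}-A_m),\\
t_5&=16[\omega^2A_{m-1}/m-\omega\Omega A_m+(m+1)\Omega^2A_{m+1}],\\
t_6&=-\tfrac2m(m+2)(8A_1-\Omega^2)\sigma^2-\sigma\Omega(2H_c+6A_m+\sigma\Omega),\\
t_7&=-\tfrac8m\sigma\Omega(8A_1-\Omega^2+4nA_2).
\end{align*}
To evaluate $S_m$, we use Eq.~(\ref{rec}) to obtain $\av{p(1-p)(1-q)^2}=2w_2$ and
\[
\av{p^j[\partial_\tau\Theta]_s}=\mu\big[\tfrac32(m-j)\av{p^j(1-p)(1-q)^2}+r_j+(j+1)w_j\big]-\tfrac37r_j .
\]

We substitute $\sigma=\nu-\Omega$, $\omega=\nu+n\Omega$ and the Newtonian value $\nu^2=2mB-n\Omega^2$ in the $t_i$. The result is the dispersion relation
\begin{equation}
\boxed{\;(\omega-n\Omega)^2+n\Omega^2=2mB+\eps\,mQ,\qquad Q=\frac{Q_0+Q_1\Omega\,(\omega-n\Omega)}{2m+3}+sS_m\;}\label{disp}
\end{equation}
with error $O(\eps^2)$, where $\Omega^2=f+\eps f_1$ and
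\begin{align}
Q_0&=20nA_1(A_1-A_2)+4B[nA_m+(8-m)A_{m-1}-(4m+2)A_1]\nonumber\\
&\quad+4kH_c[n(A_1-A_2)+B]+n\Omega^4+\Omega^2\Big[(20m-12)A_1-\Big(34n+\frac{32}m\Big)A_2+12nA_3\nonumber\\
&\quad+\frac{2n(m-2)(8-m)}mA_{m-1}+(2m^2-36m+26)A_m+16(m+1)A_{m+1}\Big],\\
Q_1&=28B-4n(A_{m-1}-A_m)+\frac{32n}m(A_{m-1}-A_2),\\
S_m&=-2\mu\big[\tfrac67(m-2)w_1-3nw_2+\tfrac17(6m+2)(r_2-r_m)+(m+1)w_m\big].\label{Sm}
\end{align}
The counter-rotating mode has $\nu<0$ and the co-rotating mode has $\nu>0$. We consider the dynamically stable part of each branch, where $\nu$ is real and nonzero.

\emph{Existence of the 1PN mode.} We have shown that Eq.~(\ref{disp}) is necessary. To see that it is sufficient, write the correction to the mode as $\xi_+\bm e_++\xi_-\bm e_-+\xi_z\bm e_z$. Take $\xi_-\propto\zeta^{m+1}$ and $\xi_z\propto\zeta^mz$, and let $\xi_+/\zeta^{m-1}$ and $\Psi/\zeta^m$ be polynomials of first degree in $X,Y$. All sources have the corresponding form. Equations~(\ref{euler}) and (\ref{cont}) and the surface condition then give $5+1+2$ linear equations for eight coefficients. If the Newtonian matrix has no null vector besides Eq.~(\ref{newt}), our projection is the only solvability condition.

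Suppose that $\sigma\ne0,\pm2\Omega$, and put $a_\pm=(\sigma^2\pm2\Omega\sigma)^{-1}$. A null vector has $\xi_+=a_+\partial_\zeta\Psi$, $\xi_-=a_-\partial_{\bar\zeta}\Psi$ and $\xi_z=\partial_z\Psi/\sigma^2$. A second null vector would have $\Psi=\zeta^m(\alpha X+\beta Y+\text{const})$ with $(\alpha,\beta)\ne0$. Its divergence and the $Y$ term of its surface condition give
\begin{gather}
(m+1)(a_++a_-)\alpha+\beta/(b\sigma)^2=0,\nonumber\\
\beta-\alpha=2(H_c-\Lambda')\big\{[ma_++2/(b\sigma)^2]\beta-[(m+1)a_++a_-]\alpha\big\},\label{res}
\end{gather}
where $\Lambda'=\av{p^m[\frac12(1-q)(p-q)+q^2]}<A_m$. If $|\sigma|>2\Omega$, then $a_\pm>0$ and we may take $\beta>0>\alpha$. The right side of Eq.~(\ref{res}) then exceeds $2(H_c-A_m)ma_+(\beta-\alpha)=\beta-\alpha$, which is impossible. This covers slow rotation and the neutral points $\sigma=-m\Omega$ with $m\ge3$.

At the $m=2$ neutral point, $K=0$ forces $\Psi=0$ and hence $\xi_-=\xi_z=0$. Vanishing divergence leaves $\xi_+=\zeta(\alpha+\beta Y)$, and the surface condition gives $\beta=0$ because $H_c=A_2>\Lambda'$. Thus the mode exists at every neutral point. The determinant of Eq.~(\ref{res}), cleared of denominators, is analytic along a branch and nonzero for slow rotation. So the mode also exists along the whole branch, apart from isolated resonant eccentricities, which we exclude.

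\emph{Growth rate.} Conservation of canonical energy \cite{CFS} gives ${\rm Im}\,\omega=-\mathcal P/2E_c$, where $\mathcal P$ is the radiated power. Through relative order $\eps^{3/2}$ only the $l=m$ mass multipole contributes, since the next allowed mass and current multipoles enter at relative order $\eps^2$. The multipole formula with its tail factor $1+2\pi GM|\omega|/c^3$ \cite{flux} reads, in our units,
\[
\mathcal P=\frac{(m+1)(m+2)\,b}{mn[(2m+1)!!]^2N}\,\eps^{m+1/2}\omega^{2m+2}|I|^2\Big(1+\frac{8\pi}3b\,\eps^{3/2}|\omega|\Big).
\]
Here $I$ is the Blanchet--Damour moment \cite{BD},
\[
I=\int\Big\{\bar\zeta^m\Big(1-\frac{\eps\mu\omega^2|\bm x|^2}2\Big)\delta\Sigma
+\frac{4i\eps\mu\omega}{m+1}\big[(2m+1)\bar\zeta^m\bm x-|\bm x|^2\nabla\bar\zeta^m\big]\cdot\delta\bm J\Big\}d^3x .
\]
Its leading term is fixed by our normalization. We have $[|\bm x|^2]_s=1-\mu e^2$, and the square bracket dotted into $\delta\bm J$ integrates to $-2iN[\sigma-\omega(1-\mu e^2)]$. Hence $I=2N(1+\eps I_1)$ with
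\begin{equation}
\frac{I_1}\mu=(8m+18)A_1+4A_m+2kH_c+(2m-1)\Omega^2+4\sigma\Omega+\frac{8\sigma\omega-(m+9)(1-\mu e^2)\omega^2}{2(m+1)}.
\end{equation}

The canonical energy is $\omega$ times the symplectic norm of the mode:
\[
E_c=\frac\omega2\,{\rm Re}\Big\{i\int\chi D\,\bar{\bm\xi}\cdot[\delta\bm\pi+(\bm\xi\cdot\nabla)\bm\pi]\,d^3x+\frac{\eps\omega}4\int|\delta V|^2d^3x\Big\}.
\]
The part of the braces without an explicit $\eps$ is
\[
\int(\sigma|\bm\xi|^2+i\Omega\,\bar{\bm\xi}\cdot\bm e_z\times\bm\xi)\,d^3x
=\nu\int(2\,{\rm Re}\,\bar{\bm\xi}_0\cdot\bm\xi-|\bm\xi_0|^2)\,d^3x+O(\eps^2).
\]
It is determined by Eq.~(\ref{overlap}) and by $\int|\bm\xi_0|^2d^3x=(2N/m)[1+\frac6{35}\eps\mu n(m-2)s]$, taken over the deformed star. The remaining terms follow from Eq.~(\ref{avs}), which gives in particular
\[
i\int\chi\,\bar{\bm\xi}_0\cdot\delta\bm V\,d^3x=\frac{4\mu N}m(2\omega A_{m-1}-m\Omega A_m),\qquad
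\int|\delta V|^2d^3x=16\mu N(A_{m-1}-A_m).
\]
We obtain $E_c=(\omega N/m)(\nu+\eps E_1)$, where
\begin{align}
E_1/\mu&=\nu\big[2d_m+(8m+18)A_1-(2m+3)\Omega^2+2kH_c-\tfrac6{35}n(m-2)s\big]+2(m+2)(8A_1-\Omega^2)\sigma\nonumber\\
&\quad+4\Omega(8A_1-\Omega^2+4nA_2)+m\Omega(2H_c+14A_m+\sigma\Omega)+2\omega[(m-8)A_{m-1}-mA_m].
\end{align}
Therefore, for $m\ge2$ and with relative error $O(\eps^2)$ up to logarithms,
\begin{equation}
\boxed{\;{\rm Im}\,\omega=-\frac{2b(m+1)(m+2)}{(m-1)[(2m+1)!!]^2}\,\eps^{m+1/2}\,\omega^{2m+1}\,
\frac{1+2\eps I_1+\frac{8\pi}3b\,\eps^{3/2}|\omega|}{\nu+\eps E_1}\;}\label{rate}
\end{equation}
Here $\omega$ and $\nu$ are taken from Eq.~(\ref{disp}). The counter-rotating mode grows once $\omega>0$.

\section{Results}

We begin with cases whose answer is known independently. For $m=1$ the mode is a translation of the star. Indeed $B=Q_0=Q_1=S_1=0$, so Eq.~(\ref{disp}) gives $\omega=0$ for every $e$ and $k$. For a translation $\omega^2|I|^2/E_c$ must be proportional to the gravitational mass. As $\omega\to0$ we find $2I_1-E_1/\omega\to6A_1-\frac35\Omega^2+\frac25kH_c$, which is the relative 1PN correction to $\int\Sigma\,d^3x$.

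For a non-rotating star $A_j=2/(2j+1)$ and $GM/R^3=\frac43(1+\frac4{15}\eps k)$. Equation~(\ref{disp}) becomes
\begin{equation}
\omega_0^2=\frac{2m(m-1)}{2m+1}\frac{GM}{R^3}\Big\{1+\frac C{2m+3}\Big[\frac{3(m-1)}{2m+1}+\frac{3(8-m)}{2m-1}-(2m+1)+\frac{3k}5\Big]\Big\}.
\end{equation}
For large $m$ the braces tend to $1-C$. This agrees with the redshifted frequency of short surface waves, $\omega^2=m(GM/R^3)\sqrt{1-2C}$. For $m=2$, slow rotation shifts the frequency by $(1+\frac87C)\Omega$, and the damping rate without rotation is
\begin{equation}
-{\rm Im}\,\omega=\frac{2GMR^2\omega_0^4}{25c^5}\Big[1-\frac{194+2k}{35}C+\frac{2\pi GM|\omega_0|}{c^3}\Big].
\end{equation}
Its leading factor is the known damping rate of the Kelvin mode \cite{Comins}.

We now turn to rapid rotation. Since $S_2=0$, both branches of the bar mode obey
\begin{equation}
(\omega-\Omega)^2+\Omega^2=4B+\tfrac27\eps\big[4(A_1^2-A_2^2)+8kH_cB+\Omega^4+\Omega^2(28A_1-88A_2+60A_3)+40B\Omega(\omega-\Omega)\big].\label{bar}
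\end{equation}

For any $m\ge2$, setting $\omega=0$ in Eq.~(\ref{disp}) gives $n\Omega^2=2B+\eps Q$. The Newtonian neutral point $e_m$ thus solves $nf=2B$. We have $\partial A_j/\partial\ln b^2=r_j/2$ and
\[
F\equiv-\partial f/\partial\ln b^2=2A_1-3r_1=8A_1-12A_2,
\]
which is positive below the maximum of $f$ near $e=0.93$ \cite{EFE}. The quantity $B/n$ decreases with $e$. It also decreases with $m$, being the mean of the first $n$ terms of the decreasing sequence $A_j-A_{j+1}$. Hence $e_2>e_3>\cdots$. Eliminating the shift of $b$ between the neutral condition and $\Omega^2=f+\eps f_1$, we find the critical angular velocity
\begin{equation}
\Omega_m^2=f(e_m)+\eps\eta_m,\qquad \eta_m=\frac{FQ+(r_1-r_m)f_1}{nF+r_1-r_m}.\label{eta}
\end{equation}
At this point $Q$ reduces to
\begin{align}
(Q-sS_m)/\mu&=20nA_1(A_1-A_2)-8n(m+2)A_1\Omega^2+n(2m+3)\Omega^4\nonumber\\
&\quad+\Omega^2[16(m+1)A_{m+1}-32A_2+n(12A_3-2A_2)]+4kH_c[n(A_1-A_2)+B].\label{Qn}
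\end{align}

Next we convert to the invariant ratio $T/W$. Let $M_0$, $J$ and $E_{\rm int}$ be the rest mass, angular momentum and internal energy, and let $E$ be the total energy minus $M_0c^2$. Then $T=\Omega J/2$ and $W=T+E_{\rm int}-E$. The equilibrium Lagrangian $L=\Omega J-E$ satisfies $J=\partial L/\partial\Omega$ at fixed $M_0$ \cite{HS}, so
\[
T=\Omega^2\,\partial L/\partial\Omega^2,\qquad T+W=L+E_{\rm int}.
\]
Because $L$ is stationary, its 1PN part is the 1PN Lagrangian evaluated on the Maclaurin spheroid with the same $M_0$ and $\Omega$. This is $\eps$ times the integral of
\[
\tfrac18v^4+\tfrac32Uv^2-\tfrac12U^2-2\bm v\cdot\bm V+H(3U+\tfrac12v^2)+\tfrac12kH^2,
\]
and the last term alone gives $E_{\rm int}$. Restoring the factor $a\propto b^{-1/3}$, we find
\[
L/M_0=\tfrac65A_1a^2+\tfrac1{35}\eps a^4(6A_1^2-4A_1\Omega^2-3\Omega^4+4kH_c^2),\qquad E_{\rm int}/M_0=\tfrac4{35}\eps a^4kH_c^2 .
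\]
We differentiate using $d\ln a^2/d\Omega^2=1/(3F)$ and $dA_1/d\Omega^2=-r_1/(2F)$, and then insert Eq.~(\ref{eta}). At the neutral point this gives
\begin{gather}
\frac T{T+W}=\frac f{6A_1}\Big\{1+\eps\big[\Xi\,(\eta_m-\tfrac47kH_cf)-Z\big]\Big\},\label{TW}\\
\Xi=\frac1f+\frac1{3F}-\frac1{6A_1},\qquad Z=\frac17\Big[\frac{4A_1f+6f^2}{3F}+3A_1+6f-\frac{f^2}{2A_1}\Big],\nonumber
\end{gather}
with the right sides evaluated at $e_m$. Table~\ref{tab} lists the values for $m=2,3,4$.

\begin{table}
\caption{\label{tab}Neutral points, obtained by substitution in Eqs.~(\ref{rec}), (\ref{equil}), (\ref{Sm}) and (\ref{eta})--(\ref{TW}). The entries $f_1$, $s$, $Q$ and $\eta_m$ are for $k=0$.}
\begin{tabular}{lccc}\hline
 & $m=2$ & $m=3$ & $m=4$\\\hline
$e_m$ & 0.81267 & 0.73113 & 0.66752\\
$f$ & 0.37423 & 0.30331 & 0.25134\\
$A_1$ & 0.51589 & 0.56065 & 0.58540\\
$A_2$ & 0.32878 & 0.35125 & 0.36321\\
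$F$ & 0.1818 & 0.2702 & 0.3247\\
$r_1-r_m$ & 0.1376 & 0.1993 & 0.2286\\
$f_1$ & 0.3276 & 0.2931 & 0.2548\\
$s$ & 0.252 & 0.121 & 0.070\\
$S_m$ & 0 & $-0.0135$ & $-0.0254$\\
$Q$ & $-0.2834$ & $-0.5864$ & $-0.8122$\\
$\eta_m$ & $-0.020$ & $-0.135$ & $-0.171$\\
$T/W$ at $C=0$ & 0.1375 & 0.0991 & 0.0771\\
$d(T/W)/dC$ & $-0.173$ & $\;-0.135-0.0018k\;$ & $-0.107-0.0023k$\\\hline
\end{tabular}
\end{table}

The sign in the last row is general. \emph{For every $m\ge2$ and every $k\ge0$,}
\begin{equation}
\frac{d}{dC}\Big(\frac TW\Big)_{\rm neutral}\bigg|_{C=0}<0.\label{thm}
\end{equation}
\emph{The slope is independent of $k$ for $m=2$ and strictly decreasing in $k$ for $m\ge3$. For uniform density the critical $\Omega^2/\pi G\rho_0$ also decreases with $C$ for every $m\ge2$.}

To prove this, note that $\Xi$ and $Z$ are positive, since $F>0$ and $f<2A_1$. It suffices to show that $\eta_m<0$ at $k=0$, and that $\partial_k\eta_m-\frac47H_cf$ vanishes for $m=2$ and is negative for $m\ge3$. We first obtain bounds for $m\ge4$.

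When $e$ increases, the measures in $\av{\cdot}$ and $\av{(1-q)\,\cdot}$ are multiplied by increasing functions of $p$. By Chebyshev's integral inequality, the ratios $A_j/A_1$ ($j\ge2$), $B/(A_1-A_2)$, $r_{j+1}/r_j$ and $w_{j+1}/w_j$ are therefore nondecreasing in $e$. Each $A_j$ decreases with $e$. At $e=0$ we have $A_j=2/(2j+1)$ and $r_j=A_j-A_{j+1}$, so
\begin{equation}
A_j\le\frac2{2j+1},\quad \frac{A_j}{A_1}\ge\frac3{2j+1},\quad \frac B{A_1-A_2}\ge\frac{5n}{2m+1},\quad \frac{r_2}{r_1}\ge\frac37,\quad \frac{w_3}{w_2}\ge\frac5{11}.\label{low}
\end{equation}
At $e_3$ we have $(r_1,r_2,r_3)=(0.2837,0.1390,0.0844)$, together with the entries of Table~\ref{tab}. For $m\ge4$, where $e_m<e_3$, it follows that
\[
A_1>0.56,\quad A_2>0.35,\quad A_2/A_1<0.627,\quad r_3/r_2<0.61,\quad w_2/w_1<0.4 .
\]
With $\theta=B/A_1$ these bounds give
\[
1-\frac{3.58}{2m+1}\le\theta\le\frac{2n}{2m+1},\qquad f=\frac{2\theta A_1}n\le\frac49A_1,\qquad \frac{H_c}{A_0}\ge\frac7{25}.
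\]

The first consequence is $sS_m<0$. By the Cauchy--Schwarz inequality, $e^2(7r_2-3r_1)=3\av{(p-q)^2}\ge3f^2/(4A_0)$. This shows that $\partial_ks>0$ for all $m$. For $m\ge4$ we also have $e^2(6r_2-\frac52r_3-2r_1)\ge-0.042f$. Thus $c_2\ge(0.175-0.042)f^2$, and $s>0$. Since $w_1>\frac52w_2$ and $r_2-r_m\ge w_2+w_3\ge\frac{16}{11}w_2$, the bracket in Eq.~(\ref{Sm}) is at least $[\frac5{77}(6m+2)-1]w_2>0$. Hence $S_m<0$.

Now set $k=0$, still with $m\ge4$. The first three terms on the right of Eq.~(\ref{Qn}) are at most $8nA_1^2$, $-16(m+2)\theta A_1^2$ and $9.8\,\theta A_1^2$. The bracket in the fourth is less than $4.8+2.73n\le4.33n$, so that term is less than $15.5\,\theta A_1^2$. Therefore
\[
Q<\frac{8n-(16m+6.7)\theta}{2m+3}A_1^2<-\frac{8m-14}{2m+3}A_1^2<-1.6A_1^2 .
\]
On the other hand,
\[
f_1\le\tfrac47\cdot\tfrac49\cdot\tfrac{11}3A_1^2<0.94A_1^2,\qquad 0<\frac{r_1-r_m}F<\frac{4A_2-2A_1}{8A_1-12A_2}<1.07 .
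\]
The numerator of Eq.~(\ref{eta}) is thus negative, and $\eta_m<0$. For $m=2,3$, Table~\ref{tab} gives $\eta_m<0$ and $S_m\le0$ directly.

Finally, by Eqs.~(\ref{equil}), (\ref{eta}) and (\ref{Qn}), the quantity $\partial_k\eta_m-\frac47H_cf$ is a positive multiple of
\[
\partial_kQ-\tfrac87H_cB=4\mu H_c\big[n(A_1-A_2)-\tfrac17(4m-1)B\big]+S_m\partial_ks .
\]
This vanishes identically for $m=2$. For $m\ge3$, Eq.~(\ref{low}) bounds it above by $-\frac{24}{35}\mu(m-2)H_cB<0$. This completes the proof.

\section{Conclusion}

We have obtained the frequencies and radiative growth rates of all $l=m$ f-modes of rapidly rotating self-bound stars as elementary functions of the eccentricity, including their leading relativistic corrections. The EOS enters only through the surface density and sound speed. Since the CFA is exact at 1PN order, Eq.~(\ref{disp}) solves the eigenmode problem of Ref.~\cite{Yoshida} at that order for these stars. Equation~(\ref{rate}) supplies the imaginary part that the CFA omits. Equation~(\ref{thm}) establishes for all $m$ the lowering of the neutral points that numerical work has found for the first few.

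The absence of $k$ from the bar-mode threshold is consistent with the Newtonian ellipsoidal models of Ref.~\cite{LRS}. Equation~(\ref{bar}) also allows a comparison in strong gravity. At the Jacobi point $\omega=2\Omega$, Eqs.~(\ref{eta}) and (\ref{TW}) apply with $Q=0.5169$ for $k=0$. The two bar-mode points, which coincide in Newtonian theory, thus separate as
\[
(T/W)_{\rm CFS}=0.1375-0.173\,C,\qquad (T/W)_{\rm Jacobi}=0.1375+0.147\,C .
\]
At $C=0.275$ the second formula gives an increase of $29\%$, while Gondek-Rosi\'nska and Gourgoulhon \cite{GG} report $30\%$. Agreement this close may be partly accidental at so high a compactness.

Our results do not cover stars whose density vanishes at the surface, and we have not bounded the $O(C^2)$ terms. For a given compact neutron star and small $m$, the full GR computations \cite{Kruger,GS,Thakur} remain the appropriate tool. The formulas above extend to the values of $m$ that those computations have not reached, and they provide exact limits against which such codes can be tested at rapid rotation.

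\end{document}
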